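\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cl}{Claim}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Subnetworks preserving\\ shortest polymatroidal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz showed that the local arc-connectivities from the root of a digraph survive in a subgraph whose in-degrees equal these connectivities. Jo\'o asked whether this extends to polymatroidal flows. We prove that it does for arbitrary polymatroids on leaving arcs, and that it fails for every non-modular polymatroid on entering arcs. The positive half comes from a stronger result in which arcs have lengths: the subnetworks that keep a shortest flow to every vertex form a polytope with a totally dual integral description. In particular, one can find in polynomial time a minimum weight subgraph that contains $k$ disjoint paths of minimum total length from the root to each vertex.
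\end{abstract}

\section{Introduction}

A basic task of network design is to discard as much of a network as possible without degrading the service that a root provides to the other vertices. If the service is reachability, the answer is an arborescence. If it is the existence of $k$ arc-disjoint paths to each vertex, the answer is a union of $k$ arborescences, by Edmonds \cite{Ed73}. A cheapest solution can then be found in polynomial time, also for openly disjoint paths; see Frank \cite{Fr09}. Two lines of research go beyond this setting.

The first one lets the connectivity vary from vertex to vertex. Lov\'asz \cite{Lo73}, and later Calvillo-Vives \cite{CV}, proved that all local arc-connectivities from the root are kept by a subgraph, called a flame, in which they equal the in-degrees. Jo\'o \cite{Jo21} extended this to capacitated networks. He asked whether it extends further to the polymatroidal flows of Hassin \cite{Ha82} and of Lawler and Martel \cite{LM82}. He also raised the weighted problem, for which Szeszl\'er \cite{Sz25,Sz25b} gave an algorithm and a min-max formula in acyclic digraphs.

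The second line takes lengths into account. The subgraph must now contain, for each vertex, $k$ disjoint paths whose total length is as small as in the original digraph. For $k=1$ this is a shortest path tree. Suurballe and Tarjan \cite{ST84} showed that in-degree two suffices for $k=2$, and Bil\`o et al.\ \cite{Bi} showed that in-degree $k$ suffices for every $k$. These results minimize the number of arcs. To our knowledge the complexity of minimizing their weight was not known for any $k\ge 2$.

We treat the two lines together, in networks that have capacities, lengths, and a polymatroid on the arcs leaving each vertex. We show that every minimal subnetwork preserving the shortest flows has the smallest conceivable in-degrees, and that one of minimum weight can be found in polynomial time. We also show that the bound on the in-degrees is destroyed by any polymatroid on entering arcs that is not just a list of capacities. This answers Jo\'o's question on polymatroidal flows and solves the weighted version of the problem of Bil\`o et al. When no cycle has length zero we get more: each vertex may choose its entering arcs independently of the others.

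The method comes from the work of H\"orsch, Peyrille and Szigeti \cite{HPS} on matroid-reachability-based packings of arborescences. Building on Gao and Yang \cite{GY}, they keep only the cut conditions of certain sets, called petals, each attached to one strongly connected component, called an atom. Frank's theorem on bisets \cite{Fr09} then makes the system totally dual integral, and an extremal dual solution yields a min-max formula. With lengths, cuts no longer describe the problem, and strongly connected components are no longer the right atoms. We replace cuts by potentials, attach to each vertex its largest optimal potential, and let two vertices share an atom when these potentials differ by a constant. The main work is to show that petals defined in this way suffice. Largest optimal potentials play the role that largest minimum cuts have in \cite{Jo21,Sz25}. The general properties of potentials that we use are standard in the theory of L-convex functions \cite{Mu03}; we include the short proofs.

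Figure \ref{fig} shows how the new theorems relate to the earlier ones.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\footnotesize,
 old/.style={draw,align=center,inner sep=4pt},
 fresh/.style={draw,line width=1.6pt,align=center,inner sep=4pt}]
\node[fresh] (tdi) at (0,2) {Theorem \ref{tdi}\\ petal system};
\node[fresh] (mm) at (-4.6,2) {Theorem \ref{minmax}\\ min-max formula};
\node[fresh] (loc) at (4.6,2) {Theorem \ref{local}\\ no cycle of length zero};
\node[fresh] (main) at (0,0) {Theorem \ref{main}\\ polymatroidal networks};
\node[fresh] (paths) at (-4.6,0) {Theorem \ref{paths}\\ weighted disjoint paths};
\node[old] (sz) at (4.6,0) {Theorem \ref{szeszler}\\ Szeszl\'er};
\node[old] (joo) at (0,-2) {Theorem \ref{joo}\\ Jo\'o};
\node[old] (bi) at (-4.6,-2) {Theorem \ref{bilo}\\ Bil\`o et al.};
\node[old] (lo) at (4.6,-2) {Theorem \ref{lovasz}\\ Lov\'asz};
\draw[->] (tdi)--(mm); \draw[->] (tdi)--(loc); \draw[->] (tdi)--(main);
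\draw[->] (main)--(paths); \draw[->] (paths)--(bi); \draw[->] (main)--(joo);
\draw[->] (joo)--(lo); \draw[->] (loc)--(sz);
\end{tikzpicture}
\caption{Implications between the theorems. Thick frames mark the new ones.}\label{fig}
\end{figure}

\section{Definitions}

For a vector $x$ and a set $F$ of coordinates, $x(F)$ is the sum of these coordinates, and $\chi_F$ is the characteristic vector of $F$. For a real number $\alpha$ we put $\alpha^+=\max\{\alpha,0\}$. For $\pi,\rho\in\R^W$, the coordinatewise maximum and minimum are $\pi\vee\rho$ and $\pi\wedge\rho$, and $\pi+\alpha$ arises by adding $\alpha$ to every coordinate. A function $G$ on $\R^W$ is \emph{submodular} if
\[G(\pi)+G(\rho)\ge G(\pi\vee\rho)+G(\pi\wedge\rho)\qquad\text{for all }\pi,\rho\in\R^W.\]
Submodular and supermodular set functions are defined as usual. If $G$ is convex and piecewise linear, then $G'(\pi;d)$ is its one-sided derivative at $\pi$ in direction $d$. Thus $G(\pi+\varepsilon d)=G(\pi)+\varepsilon G'(\pi;d)$ for all small $\varepsilon>0$.

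A \emph{polymatroid function} on a finite set $E$ is a monotone submodular set function $b$ with $b(\emptyset)=0$. Its \emph{polymatroid} is $P(b)=\{f\in\R^E_+: f(F)\le b(F)\text{ for all }F\subseteq E\}$. We call $b$ \emph{modular} if $b(F)=\sum_{e\in F}b(e)$ for all $F$. By submodularity, a non-modular $b$ satisfies $b(E)<\sum_{e\in E}b(e)$.
\medskip

Throughout, $D=(V,A)$ is a loopless digraph, possibly with parallel arcs, and $s$ is a \emph{root} that no arc enters. We put $T=V-s$. The sets of arcs entering and leaving a vertex or a vertex set $X$ are $\delta^-(X)$ and $\delta^+(X)$.

A \emph{network} consists of $D$, \emph{capacities} $g\in\R_+^A$, \emph{lengths} $\ell\in\R_+^A$, and a polymatroid function $b_u$ on $\delta^+(u)$ for each $u\in V$. It is \emph{ordinary} if $b_u(F)=g(F)$ for all $u$ and $F$. It is \emph{integral} if $g$ and all $b_u$ are integer-valued. A \emph{subnetwork} is a vector $x$ with $0\le x\le g$. An \emph{$x$-flow to $t\in T$ of amount $j$} is a vector $f$ such that
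\begin{itemize}
\item $0\le f\le x$, and the restriction of $f$ to $\delta^+(u)$ lies in $P(b_u)$ for each $u\in V$,
\item $f(\delta^-(v))-f(\delta^+(v))$ equals $j$ for $v=t$ and $0$ for $v\in T-t$.
\end{itemize}
Its \emph{length} is $\ell^Tf$. We write $\lambda_x(t)$ for the largest amount of an $x$-flow to $t$, and $\mu_x(t,j)$ for the smallest length of one of amount $j$. A flow attaining $\mu_x(t,j)$ is \emph{shortest}. The function $\mu_x(t,\cdot)$ is convex and piecewise linear on $[0,\lambda_x(t)]$, and it is $+\infty$ beyond.

Let $k$ be a positive integer, and let $k_t=\min\{k,\lambda_g(t)\}$. A subnetwork $x$ \emph{serves} $t$ if $\mu_x(t,k_t)=\mu_g(t,k_t)$. It is a \emph{$k$-preserver} if
\[\mu_x(t,j)=\mu_g(t,j)\qquad\text{for all }t\in T\text{ and }0\le j\le k.\]
For $k\ge g(A)$ this means that nothing is lost for any amount. Every $k$-preserver satisfies $x(\delta^-(t))\ge k_t$. We call it \emph{tight} if equality holds for all $t\in T$.
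\medskip

A \emph{biset} on a set $W$ is a pair ${\sf X}=(X_O,X_I)$ with $X_I\subseteq X_O\subseteq W$. Union and intersection are taken componentwise. An arc \emph{enters} ${\sf X}$ if its head is in $X_I$ and its tail is outside $X_O$, and $\delta^-({\sf X})$ is the set of these arcs. A biset function ${\sf p}$ is \emph{positively intersecting supermodular} if ${\sf p}({\sf X})+{\sf p}({\sf Y})\le{\sf p}({\sf X}\cap{\sf Y})+{\sf p}({\sf X}\cup{\sf Y})$ whenever ${\sf p}({\sf X}),{\sf p}({\sf Y})>0$ and $X_I\cap Y_I\ne\emptyset$.

\section{Total dual integrality}

A rational linear system is \emph{totally dual integral} (TDI) if, for each integral objective with a finite optimum, the dual program has an integral optimal solution. We need two known results.

\begin{thm}[Edmonds, Giles \cite{EG77}]\label{eg}
A polytope described by a TDI system with integral right-hand side has integral vertices.
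\end{thm}

\begin{thm}[Frank, Theorem 5.3 in \cite{Fr09}]\label{frank}
Let $(W,E)$ be a digraph. Let ${\sf p}$ be a non-negative, integer-valued, positively intersecting supermodular biset function on $W$ such that $|\delta^-({\sf X})|\ge{\sf p}({\sf X})$ for every biset ${\sf X}$. Then the system consisting of $0\le x\le 1$ and of $x(\delta^-({\sf X}))\ge{\sf p}({\sf X})$ for every biset ${\sf X}$ is TDI.
\end{thm}

We will apply Theorem \ref{frank} in the following form.

\begin{cl}\label{cover}
Let $(W,E)$ be a digraph whose arcs all have their head in $C\subseteq W$, and let $g\in\Z_+^E$. Let $p$ be an integer-valued supermodular set function on $W$ such that $g(\delta^-(X))\ge p(X)$ whenever $X\cap C\ne\emptyset$. Then the system consisting of $0\le x\le g$ and of $x(\delta^-(X))\ge p(X)$ for all $X$ with $X\cap C\ne\emptyset$ is TDI.
\end{cl}

\begin{proof}
Put ${\sf p}(X,X\cap C)=p(X)^+$ if $X\cap C\neq\emptyset$, and let ${\sf p}$ vanish on all other bisets. This function is positively intersecting supermodular, and an arc enters $(X,X\cap C)$ exactly when it enters $X$. Given $c\in\Z^E$, replace each arc $e$ by $g(e)$ copies of weight $c(e)$. Consider minimizing the weight over our system, and over the system of Theorem \ref{frank} for the copies. In both duals, the variables of covering constraints with non-positive right-hand side may be set to zero. After eliminating the variables of the upper bounds, both duals ask for $y\ge0$ maximizing
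\begin{equation}\label{dual}
\sum_X p(X)y(X)-\sum_{e\in E}g(e)\Bigl(\sum_{X:\,e\in\delta^-(X)}y(X)-c(e)\Bigr)^+ .
\end{equation}
By Theorem \ref{frank}, an integral optimal $y$ exists. The eliminated variables are then integral too.
\end{proof}

\section{Preservers in directed graphs}

We begin with subgraphs of a digraph, which correspond to the integral subnetworks of an ordinary network with $g=1$. Here $\lambda(t)=\lambda_g(t)$ is the maximum number of arc-disjoint $(s,t)$-paths.

\subsection{Preserving connectivity}

The subject starts with the following theorem.

\begin{thm}[Lov\'asz \cite{Lo73}]\label{lovasz}
The digraph $D$ has a subgraph in which each $t\in T$ has in-degree $\lambda(t)$ and is reached from $s$ by $\lambda(t)$ arc-disjoint paths.
\end{thm}

In acyclic digraphs all such subgraphs arise from independent choices, which solves the weighted problem there.

\begin{thm}[Szeszl\'er \cite{Sz25}]\label{szeszler}
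If $D$ is acyclic, then $B\subseteq A$ is a subgraph as in Theorem \ref{lovasz} if and only if, for each $t\in T$, the set $B\cap\delta^-(t)$ consists of the last arcs of $\lambda(t)$ arc-disjoint $(s,t)$-paths of $D$.
\end{thm}

\subsection{Preserving shortest disjoint paths}

A \emph{shortest $j$-system to $t$} is a set of $j$ arc-disjoint $(s,t)$-paths of $D$ of minimum total length. The case $k=2$ of the next theorem goes back to \cite{ST84}.

\begin{thm}[Bil\`o, D'Angelo, Gual\`a, Leucci, Proietti, Rossi \cite{Bi}]\label{bilo}
For any non-negative lengths, $D$ has a subgraph that contains a shortest $k_t$-system to each $t\in T$ and in which each $t\in T$ has in-degree $k_t$.
\end{thm}

For $\ell=0$ and $k\ge|A|$ this is Theorem \ref{lovasz}.

\subsubsection{New results on shortest disjoint paths}

We solve the weighted problem. The weights are unrelated to the lengths, and $k$ is part of the input.

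\begin{thm}\label{paths}
Let $\ell$ and $c$ be non-negative rational lengths and weights on $A$. Among the subgraphs that contain a shortest $k_t$-system to each $t\in T$, one of minimum weight can be found in polynomial time. It can be chosen so that each $t\in T$ has in-degree $k_t$, and it contains a shortest $j$-system to $t$ for every $j\le k_t$. The same holds for openly disjoint paths, with $k_t$ defined accordingly.
\end{thm}

Theorem \ref{paths} strengthens Theorem \ref{bilo}. Its case $\ell=0$, $k\ge |A|$ is the weighted problem raised in \cite{Jo21}. We will deduce it from Theorem \ref{main}.

\section{Preservers in polymatroidal networks}

The capacitated form of Theorem \ref{lovasz} reads as follows.

\begin{thm}[Jo\'o \cite{Jo21}]\label{joo}
Every ordinary network has a subnetwork $x$ such that
\begin{equation}\label{flame}
\lambda_x(t)=\lambda_g(t)=x(\delta^-(t))\qquad\text{for every }t\in T.
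\end{equation}
If $g$ is integral, then $x$ can be chosen integral.
\end{thm}

In the model of \cite{Ha82,LM82}, each vertex $v$ carries a second polymatroid function $b_v^-$, defined on $\delta^-(v)$, and the restriction of a flow to $\delta^-(v)$ must lie in $P(b_v^-)$. We then speak of a \emph{two-sided network}. We read the question of \cite{Jo21} as asking whether \eqref{flame} can be achieved in this model.

\subsection{New results on polymatroidal networks}

Our main result is the following.

\begin{thm}\label{main}
In every network the following hold.
\begin{enumerate}
\item[(a)] A subnetwork is a $k$-preserver if and only if it serves every $t\in T$.
\item[(b)] The $k$-preservers form a polytope $Q_k$, and every minimal element of $Q_k$ is tight.
\item[(c)] If the network is integral, then the vertices of $Q_k$ are integral.
\end{enumerate}
\end{thm}

The tight $k$-preservers thus form a non-empty face of $Q_k$, and every non-negative weight function attains its minimum over $Q_k$ on this face. The proof is in Subsection \ref{prmain}.

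In an ordinary network, lengths may be read as transit times. The largest amount that can reach $t$ within time $\theta$ is then $\max_j(\theta j-\mu_x(t,j))$, see \cite{FF}. For $k\ge g(A)$, a $k$-preserver keeps this value for all vertices and all deadlines at once.
\medskip

The next theorem, proved in Subsection \ref{prtwo}, completes the answer to Jo\'o's question.

\begin{thm}\label{twosided}
\begin{enumerate}
\item[(a)] If all functions $b_v^-$ of a two-sided network are modular, then some subnetwork satisfies \eqref{flame}. It can be chosen integral if all capacities and polymatroid functions are integral.
\item[(b)] Let $\beta$ be any non-modular polymatroid function. There is a two-sided network in which no subnetwork satisfies \eqref{flame}, and whose only constraint besides the capacities is $b_v^-=\beta$ at one vertex $v$.
\item[(c)] In two-sided networks with $g=1$, it is NP-hard to find a smallest arc set that preserves $\lambda_g(t)$ for all $t\in T$.
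\end{enumerate}
\end{thm}

If no directed cycle has length zero, then the choices made at different vertices do not interact. This covers acyclic digraphs, and also arbitrary digraphs with positive lengths. The proof is in Subsection \ref{prlocal}.

\begin{thm}\label{local}
Suppose that every directed cycle of $D$ has positive length. A subnetwork $x$ is a $k$-preserver if and only if, for each $t\in T$, some shortest $g$-flow $f^t$ to $t$ of amount $k_t$ satisfies $f^t\le x$ on $\delta^-(t)$.
\end{thm}

The hypothesis cannot be dropped. Take the arcs $su,sv,uv,vu$, with $g=1$, $\ell=0$ and $k=1$. Then $uv$ and $vu$ are last arcs of shortest paths, but together they reach nothing.
\medskip

We now derive the statements announced above.

\begin{cl}
Theorem \ref{main} implies Theorem \ref{joo}, and Theorem \ref{local} implies Theorem \ref{szeszler}.
\end{cl}

\begin{proof}
Take $\ell=0$ and $k\ge g(A)$. The tight $k$-preservers are then exactly the subnetworks satisfying \eqref{flame}. An acyclic digraph meets the hypothesis of Theorem \ref{local} vacuously.
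\end{proof}

\begin{cl}
Theorem \ref{main} implies Theorem \ref{paths}.
\end{cl}

\begin{proof}
Let $g=1$. For arc-disjoint paths, take the ordinary network. For openly disjoint paths, take $b_s(F)=|F|$ and $b_u(F)=\min\{|F|,1\}$ for $u\in T$. In both cases, for $B\subseteq A$ and integral $j$, the usual integrality of minimum cost flows shows that $\mu_{\chi_B}(t,j)$ is the least total length of $j$ disjoint $(s,t)$-paths in $B$. By Theorem \ref{main}(a), the subgraphs in question are the integral points of $Q_k$, and they contain shortest systems for all $j\le k_t$. By (b) and (c), some tight integral vertex of $Q_k$ has minimum weight. Section \ref{algo} shows how to find it.
\end{proof}

\subsection{Potentials, atoms and petals}\label{petals}

Fix a network, and a number $L>0$ larger than every slope of the functions $\mu_g(t,\cdot)$ on $[0,\lambda_g(t)]$. For a subnetwork $x$, we build an \emph{extended network} on the vertex set $W=V\cup A$. Each arc $a=uv$ is subdivided by a vertex that we also call $a$. The first half $ua$ has length $0$ and is constrained only by $b_u$. The second half $av$ has length $\ell(a)$ and is constrained only by the capacity $x(a)$. For each $w\in W-s$ we also add a \emph{spare arc} $sw$ of length $L$ and capacity $k$, which is not subject to $b_s$.

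For $0\le j\le k$, let $\hat\mu_x(t,j)$ be the least length of a flow to $t$ of amount $j$ in the extended network. Decompose such a flow into paths and cycles. The cycles may be deleted, and a path starting with a spare arc may be replaced by the spare arc $st$. Hence
\begin{equation}\label{hat}
\hat\mu_x(t,j)=\min\{\mu_x(t,i)+L(j-i):0\le i\le j\}.
\end{equation}
For $x=g$, the choice of $L$ makes $i=\min\{j,\lambda_g(t)\}$ the only minimizer. Since $\mu_x\ge\mu_g$, we obtain
\begin{equation}\label{transfer}
\hat\mu_x(t,j)\le\hat\mu_g(t,j)\iff \mu_x(t,i)=\mu_g(t,i)\text{ for }i=\min\{j,\lambda_g(t)\}.
\end{equation}

A \emph{potential} is a vector $\pi\in\R^W$. The \emph{slack} of an arc $a=uv$ of $D$ is $\sigma_\pi(a)=\pi(v)-\pi(a)-\ell(a)$. We define
\begin{align*}
h_u(\pi)&=\max\Bigl\{\sum_{a\in\delta^+(u)}f(a)(\pi(a)-\pi(u)):f\in P(b_u)\Bigr\},\\
G_x(\pi)&=k\pi(s)+\sum_{u\in V}h_u(\pi)+k\sum_{w\in W-s}(\pi(w)-\pi(s)-L)^++\sum_{a\in A}x(a)\sigma_\pi(a)^+ .
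\end{align*}
Note that $G_x\le G_y$ whenever $x\le y$.

\begin{cl}\label{G}
Let $x$ be a subnetwork.
\begin{enumerate}
\item[(a)] $G_x$ is convex, piecewise linear and submodular, and $G_x(\pi+\alpha)=G_x(\pi)+k\alpha$.
\item[(b)] For $t\in T$ and $0\le j\le k$, the minimum of $G_x(\pi)-j\pi(t)-(k-j)\pi(s)$ is attained and equals $-\hat\mu_x(t,j)$.
\end{enumerate}
\end{cl}

\begin{proof}
(a) Only submodularity needs an argument. Apart from the linear term $k\pi(s)$, every term of $G_x$ has the form
\[H(\pi)=\max\Bigl\{\sum_{e\in E}f(e)(\pi(v_e)-\pi(u)-l_e):f\in P(b)\Bigr\}\]
for a polymatroid function $b$ on a set $E$. Put $F_\pi(\tau)=\{e\in E:\pi(v_e)-l_e>\tau\}$. The greedy algorithm for polymatroids \cite{Ed70} gives
\[H(\pi)=\int_{\pi(u)}^\infty b(F_\pi(\tau))\,d\tau .\]
Let $\pi$ and $\rho$ be potentials with $\pi(u)\le\rho(u)$. We have $F_{\pi\vee\rho}=F_\pi\cup F_\rho$ and $F_{\pi\wedge\rho}=F_\pi\cap F_\rho$. For $\tau\ge\rho(u)$, the four integrands satisfy the submodular inequality because $b$ is submodular. For $\pi(u)\le\tau<\rho(u)$, only $\pi$ and $\pi\wedge\rho$ contribute, and the inequality holds because $b$ is monotone.

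(b) Consider all vectors $f\ge0$ that obey the capacity and polymatroid constraints of the extended network. Weight each arc by the potential of its head, minus that of its tail, minus its length. The maximum weight of such an $f$ is $G_x(\pi)-k\pi(s)$. So (b) is linear programming duality, with $\pi$ as the multipliers of the conservation constraints. The primal is feasible because of the spare arc $st$.
\end{proof}

Put $m_t=-\hat\mu_g(t,k)$. By \eqref{transfer} and Claim \ref{G}(b),
\begin{equation}\label{serve}
x\text{ serves }t\iff G_x(\pi)\ge m_t+k\pi(t)\text{ for every potential }\pi .
\end{equation}
In particular, the inequality holds for $x=g$. We call $\pi$ \emph{$t$-optimal} if $\pi(t)=0$ and $G_g(\pi)=m_t$.

\begin{cl}\label{eta}
For each $t\in T$ there is a largest $t$-optimal potential $\eta_t$. For all $t,w\in T$ we have
\begin{equation}\label{triangle}
\eta_w+\eta_t(w)\le\eta_t .
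\end{equation}
\end{cl}

\begin{proof}
By Claim \ref{G}, the $t$-optimal potentials form a non-empty closed set, and this set is closed under $\vee$. It is bounded from above because $G_g(\pi)\ge k\pi(w)-kL$ for all $w\in W$. So it has a largest element.

Let $\eta'=\eta_w+\eta_t(w)$. The potentials $\eta_t\wedge\eta'$ and $\eta'$ agree at $w$, so \eqref{serve} gives $G_g(\eta_t\wedge\eta')\ge m_w+k\eta'(w)=G_g(\eta')$. By submodularity, $G_g(\eta_t\vee\eta')\le G_g(\eta_t)=m_t$. Now \eqref{serve} and $k>0$ show that $\eta_t\vee\eta'$ vanishes at $t$ and is $t$-optimal. Hence it is at most $\eta_t$.
\end{proof}

Call $t,w\in T$ equivalent if $\eta_t-\eta_w$ is constant. The equivalence classes are the \emph{atoms}. For an atom $C$, let $\eta_C$ be $\eta_t$ for some $t\in C$. Nothing below depends on this choice.

An arc $a=uv$ is \emph{forced} if $\sigma_{\eta_v}(a)>0$, and \emph{neutral} if $\sigma_{\eta_v}(a)=0$. Let $A^+$ and $A^0$ be the sets of forced and of neutral arcs.

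A \emph{petal} is a pair $(C,X)$, where $C$ is an atom and $X\subseteq W$ meets $C$. Its \emph{core} is $X\cap C$. Let $\delta^-(C,X)$ be the set of neutral arcs $a=uv$ such that $v$ is in the core and the vertex $a$ is outside $X$. Let $g_C$ arise from $g$ by setting to zero the capacities of the neutral arcs with head in $C$. We define
\[p_C(X)=k-G_{g_C}'(\eta_C;\chi_X)\qquad\text{for }X\subseteq W.\]

\begin{cl}\label{super}
The function $p_C$ is supermodular. It is integer-valued if the network is integral.
\end{cl}

\begin{proof}
For the first statement, apply the submodularity of $G_{g_C}$ to $\eta_C+\varepsilon\chi_X$ and $\eta_C+\varepsilon\chi_Y$. If the network is integral, then the polymatroids $P(b_u)$ have integral vertices. So $G_{g_C}$ is a maximum of affine functions with integral gradients, and its derivative in an integral direction is an integer.
\end{proof}

The following description is the heart of the paper. It is proved in Subsection \ref{prtdi}.

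\begin{thm}\label{tdi}
For a subnetwork $x$ the following are equivalent:
\begin{enumerate}
\item[(i)] $x$ is a $k$-preserver,
\item[(ii)] $x$ serves every $t\in T$,
\item[(iii)] $x$ satisfies
\begin{align}
x(a)&\ge g(a)&&\text{for every }a\in A^+,\label{forced}\\
x(\delta^-(C,X))&\ge p_C(X)&&\text{for every petal }(C,X).\label{petal}
\end{align}
\end{enumerate}
If the network is integral, then the system \eqref{forced}, \eqref{petal}, $0\le x\le g$ is TDI.
\end{thm}

A family $\mathcal Z$ of petals, with repetitions allowed, is \emph{core-laminar} if any two members $(C,X)$ and $(C,Y)$ with intersecting cores satisfy $X\subseteq Y$ or $Y\subseteq X$. Let $n_{\mathcal Z}(a)$ be the number of members $(C,X)$ with $a\in\delta^-(C,X)$. Duality gives the following formula, proved in Subsection \ref{prmain}.

\begin{thm}\label{minmax}
In an integral network with weights $c\in\Z_+^A$, the minimum weight of an integral $k$-preserver is equal to the maximum of
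\begin{equation}\label{value}
\sum_{a\in A^+}c(a)g(a)+\sum_{(C,X)\in\mathcal Z}p_C(X)-\sum_{a\in A^0}g(a)\bigl(n_{\mathcal Z}(a)-c(a)\bigr)^+
\end{equation}
over all core-laminar families $\mathcal Z$ of petals.
\end{thm}

\section{Proofs}

\subsection{Proof of Theorem \ref{tdi}}\label{prtdi}

Clearly (i) implies (ii).

For a subnetwork $x$ and an atom $C$, let $x^C$ agree with $x$ on the arcs with head in $C$ and with $g$ on the others. Suppose that $x=g$ on the forced arcs with head in $C$. Near $\eta_C$, arcs of negative slack contribute nothing, so $G_{x^C}-G_{g_C}$ is the sum of $x(a)\sigma_\pi(a)^+$ over the neutral arcs $a$ with head in $C$. Since $-\chi_{W-X}=\chi_X-1$, Claim \ref{G}(a) yields, for every petal $(C,X)$,
\begin{equation}\label{deriv}
G_{x^C}'(\eta_C;-\chi_{W-X})=G_{x^C}'(\eta_C;\chi_X)-k=x(\delta^-(C,X))-p_C(X).
\end{equation}

To prove that {\bf (ii) implies (iii)}, let $t$ be a vertex of an atom $C$. By \eqref{serve},
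\[m_t\le G_x(\eta_t)\le G_{x^C}(\eta_t)\le G_g(\eta_t)=m_t.\]
So equality holds, and $x=g$ on all arcs of positive slack under $\eta_t$. As $t$ is arbitrary, this gives \eqref{forced}. Moreover, $G_{x^C}\ge G_x$, so $\eta_t$ minimizes $G_{x^C}$ among the potentials that vanish at $t$. For $t\in X$, the left side of \eqref{deriv} is therefore non-negative. This gives \eqref{petal}.
\medskip

To prove that {\bf (iii) implies (i)}, let $x$ satisfy \eqref{forced} and \eqref{petal}. Call a potential $\pi$ \emph{closed} if $\eta_t+\pi(t)\le\pi$ for all $t\in T$. By \eqref{triangle}, every $\eta_t$ is closed, and so are its translates.

\begin{Lemma}\label{steps}
The following hold.
\begin{enumerate}
\item[(a)] If $\pi$ is closed and $x(a)<g(a)$, then $\sigma_\pi(a)\le0$. Hence $G_x(\pi)=G_g(\pi)$ for every closed $\pi$.
\item[(b)] $G_x'(\eta_t;-\chi_Z)\ge0$ for all $t\in T$ and $Z\subseteq W-t$.
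\item[(c)] If $\rho\le\eta_t$ and $\rho(t)=0$, then $G_x(\rho)\ge G_x(\eta_t)$.
\item[(d)] For every potential $\pi$ there is a potential $\pi^*\ge\pi$ with $G_g(\pi^*)\le G_x(\pi)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $v$ be the head of $a$. The potential $\eta_v+\pi(v)$ is at most $\pi$ and agrees with it at $v$. Hence $\sigma_\pi(a)\le\sigma_{\eta_v}(a)$. By \eqref{forced}, $a$ is not forced, so $\sigma_{\eta_v}(a)\le0$.
\medskip

(b) Suppose that some pair $(t,Z)$ violates (b). Choose $Z$ as small as possible. It is non-empty, so we may fix $z\in Z$. Among the vertices $t$ that violate (b) together with this $Z$, choose one for which the sum of the coordinates of
\[\eta=\eta_t-\eta_t(z)\]
is smallest. Let $C$ be the atom of $t$. By Claim \ref{G}(a), translating a potential does not change the derivatives there.

By \eqref{deriv} and \eqref{petal} for $X=W-Z$, we have $G_{x^C}'(\eta;-\chi_Z)\ge0>G_x'(\eta;-\chi_Z)$. So there is an arc $a$, with head $w\notin C$ and $x(a)<g(a)$, such that $\sigma_\pi(a)^+$ has positive derivative at $\eta$ in direction $-\chi_Z$. By (a), $\sigma_\eta(a)\le0$. It follows that
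\[\sigma_\eta(a)=0,\qquad a\in Z,\qquad w\notin Z.\]

Let $\eta'=\eta_w+\eta(w)$. By \eqref{triangle} we have $\eta'\le\eta$, and $\eta'\ne\eta$ since $w\notin C$. Let $K$ be the set of elements of $W$ at which $\eta'$ and $\eta$ agree. Then $w\in K$. By (a), $\sigma_{\eta'}(a)\le0=\sigma_\eta(a)$, that is, $\eta'(a)\ge\eta(a)$. Thus $a\in Z\cap K$.

For small $\varepsilon>0$ we have
\[(\eta-\varepsilon\chi_Z)\vee\eta'=\eta-\varepsilon\chi_{Z-K},\qquad(\eta-\varepsilon\chi_Z)\wedge\eta'=\eta'-\varepsilon\chi_{Z\cap K}.\]
The submodularity of $G_x$ therefore gives
\[0>G_x'(\eta;-\chi_Z)\ge G_x'(\eta;-\chi_{Z-K})+G_x'(\eta';-\chi_{Z\cap K}).\]
The set $Z-K$ is smaller than $Z$, so the first term on the right is non-negative. Hence $(w,Z\cap K)$ violates (b), and the minimality of $Z$ forces $Z\subseteq K$. Then $\eta'(z)=\eta(z)=0$, so $\eta'=\eta_w-\eta_w(z)$. As $\eta'\le\eta$ and $\eta'\ne\eta$, the vertex $w$ contradicts the choice of $t$.
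\medskip

(c) Put $\Delta(d)=G_x'(\eta_t;d)$. This function is positively homogeneous and submodular, and $\Delta(d+\alpha)=\Delta(d)+k\alpha$. If (c) fails, then by convexity there is a vector $d\le0$ with $d(t)=0$ and $\Delta(d)<0$. Choose one that takes as few distinct values as possible. By (b) it takes at least three. Let $\tau$ be one of them that is neither the largest nor the smallest, and regard it as a constant vector. Then
\[0>\Delta(d)\ge\Delta(d\vee\tau)+\Delta(d\wedge\tau)-k\tau=\Delta(d\vee\tau)+\Delta((d\wedge\tau)-\tau).\]
Both vectors on the right are non-positive, vanish at $t$, and take fewer values than $d$. This is a contradiction.
\medskip

(d) For a potential $\rho$ and $t\in T$, let $\eta=\eta_t+\rho(t)$. By (c) and translation, $G_x(\rho\wedge\eta)\ge G_x(\eta)$. Submodularity then gives
\begin{equation}\label{raise}
G_x\bigl(\rho\vee(\eta_t+\rho(t))\bigr)\le G_x(\rho).
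\end{equation}
Let $\pi^*$ be the coordinatewise maximum of $\pi$ and of the potentials $\eta_w+\pi(w)$ for $w\in T$. It is closed. Indeed, if $\pi^*(t)=\pi(t)$, then $\eta_t+\pi^*(t)\le\pi^*$ by definition. Otherwise $\pi^*(t)=\eta_w(t)+\pi(w)$ for some $w$, and \eqref{triangle} gives $\eta_t+\pi^*(t)\le\eta_w+\pi(w)\le\pi^*$.

Start from $\rho=\pi$ and, for each $t\in T$ in turn, replace $\rho$ by $\rho\vee(\eta_t+\rho(t))$. As $\pi^*$ is closed, we have $\rho\le\pi^*$ throughout. At the end we also have $\rho\ge\pi^*$. By \eqref{raise} and (a), we conclude that $G_g(\pi^*)=G_x(\pi^*)\le G_x(\pi)$.
\end{proof}

Let $t\in T$ and $0\le j\le k$. By Lemma \ref{steps}(d) and Claim \ref{G}(b), every potential $\pi$ satisfies
\[G_x(\pi)-j\pi(t)-(k-j)\pi(s)\ge G_g(\pi^*)-j\pi^*(t)-(k-j)\pi^*(s)\ge-\hat\mu_g(t,j).\]
Hence $\hat\mu_x(t,j)\le\hat\mu_g(t,j)$. For $j\le\lambda_g(t)$, \eqref{transfer} gives $\mu_x(t,j)=\mu_g(t,j)$. For larger $j$, both sides are infinite. So (i) holds.
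\medskip

It remains to prove {\bf total dual integrality}. The inequalities \eqref{petal} of an atom $C$ involve only the neutral arcs with head in $C$. The system therefore splits into independent blocks: one for each atom, and one for each arc outside $A^0$. The latter consist of bounds on a single variable and are TDI. For an atom $C$, consider the digraph on $W$ formed by the second halves $av$ of the neutral arcs $a=uv$ with $v\in C$. The vector $g$ is a $k$-preserver, so it satisfies \eqref{petal}. By Claims \ref{super} and \ref{cover}, the block of $C$ is TDI. Hence so is the whole system.\qed

\subsection{Proofs of Theorems \ref{main} and \ref{minmax}}\label{prmain}

The next lemma says that the arcs entering a vertex may be thinned as long as that vertex does not suffer. For ordinary networks without lengths it is Lemma 4.3 of \cite{Jo21} in essence.

\begin{Lemma}\label{replace}
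Let $x$ be a $k$-preserver and $t\in T$. Let $y\le x$ be a subnetwork that serves $t$ and agrees with $x$ outside $\delta^-(t)$. Then $y$ is a $k$-preserver.
\end{Lemma}

\begin{proof}
Let $\pi$ be a potential and $\eta=\eta_t+\pi(t)$. By \eqref{serve},
\[G_y(\eta)\ge m_t+k\pi(t)=G_g(\eta)\ge G_y(\eta).\]
So equality holds, and $y(a)=x(a)=g(a)$ whenever $\sigma_\eta(a)>0$. Again by \eqref{serve}, $G_y(\pi\wedge\eta)\ge m_t+k\pi(t)=G_y(\eta)$. Submodularity gives $G_y(\pi\vee\eta)\le G_y(\pi)$.

The potential $\pi\vee\eta$ is at least $\eta$ and agrees with it at $t$. Thus an arc entering $t$ that has positive slack under $\pi\vee\eta$ also has positive slack under $\eta$. Therefore $G_y(\pi\vee\eta)=G_x(\pi\vee\eta)$. For every $w\in T$ we obtain
\[G_y(\pi)\ge G_x(\pi\vee\eta)\ge m_w+k\,(\pi\vee\eta)(w)\ge m_w+k\pi(w).\]
So $y$ serves every vertex, and Theorem \ref{tdi} applies.
\end{proof}

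\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{tdi} gives (a) and shows that $Q_k$ is a polytope. Together with Claim \ref{super} and Theorem \ref{eg}, it gives (c).

Let $x$ be a minimal element of $Q_k$, and let $t\in T$. Take a shortest $x$-flow $f$ to $t$ of amount $k_t$. After deleting cycles, $f$ is a non-negative combination of $(s,t)$-paths, so $f(\delta^-(t))=k_t$. Let $y$ agree with $f$ on $\delta^-(t)$ and with $x$ elsewhere. Since $f$ is a $y$-flow, $y$ serves $t$. By Lemma \ref{replace}, $y\in Q_k$. By minimality $y=x$, so $x(\delta^-(t))=k_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minmax}]
By Theorem \ref{main}(c), the minimum is the optimum of the linear program over $Q_k$. The forced arcs contribute the first sum in \eqref{value}, and the arcs that are neither forced nor neutral contribute nothing. For each atom the dual is \eqref{dual}, and it has an integral optimal solution. Reading these solutions as multiplicities, we see that the minimum equals the maximum of \eqref{value} over all families of petals.

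Choose an optimal family $\mathcal Z$ with as few members as possible, and subject to this with $\sum_{(C,X)\in\mathcal Z}|X|^2$ as large as possible. Suppose that two members $(C,X)$ and $(C,Y)$ have intersecting cores, and that neither of $X$ and $Y$ contains the other. Replace them by the petals $(C,X\cap Y)$ and $(C,X\cup Y)$. No number $n_{\mathcal Z}(a)$ increases, so by Claim \ref{super} the value \eqref{value} does not decrease. The sum of squares increases, a contradiction. Hence $\mathcal Z$ is core-laminar.
\end{proof}

\subsection{Proof of Theorem \ref{local}}\label{prlocal}

The {\bf necessity} is clear. For the {\bf sufficiency}, it is enough to show that $x^C$ is a $k$-preserver for every atom $C$. Indeed, each inequality in \eqref{forced} and \eqref{petal} involves only arcs with heads in a single atom $C$, and on these arcs $x$ and $x^C$ agree.

Let $D_C$ consist of the arcs $a=uv$ of $D$ with $\eta_C(v)-\eta_C(u)\ge\ell(a)$. A directed cycle of $D_C$ would have length at most zero, so $D_C$ is acyclic.

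Let $t\in C$. Add $k-k_t$ units on the spare arc $st$ to $f^t$. By \eqref{hat}, this is a shortest flow of amount $k$ in the extended network of $g$. The potential $\eta_C$ is an optimal dual solution. So this flow attains the maximum weight considered in the proof of Claim \ref{G}(b). Decreasing a coordinate keeps the capacity and polymatroid constraints, so the flow uses no arc of negative weight. For $a=uv$ with $f^t(a)>0$, this means that $\eta_C(a)\ge\eta_C(u)$ and $\eta_C(v)-\eta_C(a)\ge\ell(a)$. Thus $f^t$ is supported on $D_C$. As $D_C$ is acyclic, the head of every arc used by $f^t$ reaches $t$ in $D_C$.

Start with $y=g$, and go through the vertices $t\in C$ in reverse topological order of $D_C$. At each step, replace $y$ by $x$ on $\delta^-(t)$. When $t$ is treated, no other head of an arc used by $f^t$ has been treated yet. So $f^t\le y$ after the replacement, and $y$ serves $t$. By Lemma \ref{replace}, $y$ remains a $k$-preserver. At the end $y=x^C$.\qed

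\subsection{Proof of Theorem \ref{twosided}}\label{prtwo}

(a) If $b_v^-$ is modular, it only imposes the bounds $f(a)\le b_v^-(a)$. We include them in $g$ and apply Theorem \ref{main} with $\ell=0$ and $k\ge g(A)$.
\medskip

(b) Let $E$ be the ground set of $\beta$, and let $S=\sum_{e\in E}\beta(e)$. Then $S>\beta(E)$. Take vertices $s$ and $v$, and vertices $u_e$ and $t_e$ for each $e\in E$. For each $e$, add the following arcs, all of capacity $\beta(e)$:
\[su_e,\qquad u_ev,\qquad vt_e,\qquad u_et_{e'}\ \text{ for each }e'\in E-e.\]
Identify the arc $u_ev$ with $e$, and put $b_v^-=\beta$.

We have $\lambda_g(t_e)=S$. To see this, send $\beta(e)$ units along $su_evt_e$, and $\beta(e')$ units along $su_{e'}t_e$ for each $e'\ne e$. Every flow of amount $S$ to $t_e$ saturates all arcs leaving $s$. It must then saturate $u_ev$, because no arc leaves the other out-neighbours of $u_e$. So a subnetwork $x$ that preserves all values $\lambda_g(t_e)$ has
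\[x(\delta^-(v))=S>\beta(E)\ge\lambda_g(v).\]

(c) We reduce from \textsc{Vertex Cover}. Let $(U,E)$ be a simple graph with $|U|\ge3$ and $E\ne\emptyset$. Take the vertex set $\{s,v\}\cup U\cup\{t_e:e\in E\}$. Add the arcs $su$ and $uv$ for each $u\in U$. For each $e\in E$, add the arc $vt_e$ and the arcs $ut_e$ for all $u\in U-e$. Let $g=1$, and let at most one unit enter $v$.

Then $\lambda_g(u)=1$ for $u\in U$, $\lambda_g(v)=1$ and $\lambda_g(t_e)=|U|-1$. All arcs that do not enter $v$ must therefore be kept. A flow of amount $|U|-1$ to $t_e$ saturates the arcs $su$ with $u\notin e$, so the unit passing through $v$ must come from the ends of $e$. Hence an arc set containing these compulsory arcs preserves all values if and only if the tails of its arcs entering $v$ form a vertex cover.\qed

\section{Algorithmic aspects}\label{algo}

Consider an integral network with rational lengths and weights, in which the functions $b_u$ are given by evaluation oracles. The polymatroid constraints can be separated by submodular function minimization. So linear functions can be optimized over flows in polynomial time by the ellipsoid method \cite{GLS}. We first compute $k_t$ and $\mu_g(t,k_t)$ for all $t\in T$ in this way. We then solve the linear program
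\begin{align*}
\text{minimize }\ & c^Tx\\
\text{subject to }\ & 0\le x\le g,\\
& f^t\text{ is an $x$-flow to $t$ of amount }k_t&&\text{for every }t\in T,\\
& \ell^Tf^t\le\mu_g(t,k_t)&&\text{for every }t\in T.
\end{align*}
By Theorem \ref{main}(a), its feasible region projects onto $Q_k$. Among the optimal solutions, we minimize the coordinates of $x$ lexicographically. This gives a vertex of $Q_k$, which is integral by Theorem \ref{main}(c). For $c\ge0$ this vertex is a minimal element of $Q_k$, and hence it is tight. The potentials and the number $L$ never have to be computed. In the two settings of Theorem \ref{paths}, the program can be written with polynomially many constraints.

If every directed cycle has positive length and $c\ge0$, then Theorem \ref{local} gives a simpler method. For each $t\in T$, find an integral shortest flow of amount $k_t$ that has the least weight on $\delta^-(t)$ among all shortest ones, and keep only its values on $\delta^-(t)$. In an ordinary network this takes $|V|-1$ independent minimum cost flow computations, once the numbers $k_t$ are known. It therefore runs in strongly polynomial time \cite{Ta85}.

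\end{document}
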